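\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Cb}{\mathscr{C}^{\infty}_b}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ext}{\mathrm{E}}
\newcommand{\res}{\mathscr{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Toeplitz operators as differential operators and\\
the transitivity defect of optimal extensions}
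\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Consider a tower $Y\subset W\subset X$ of complex manifolds of bounded geometry and a high power of a positive line bundle. Finski proved that the $L^2$-minimal holomorphic extension from $Y$ to $X$ differs from the two-step extension through $W$ by a Toeplitz type operator, and he computed its leading coefficient. We give a short proof of this theorem in its full generality. We expand the adjoint of the defect into differential operators along $Y$ and remove the tangential derivatives by integration by parts. The only asymptotic input is the behavior of the Bergman kernel of a single manifold.

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of Finski's theorem \cite{F2} on the asymptotic transitivity of optimal holomorphic extensions.

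Let $Y\subset W\subset X$ be complex manifolds of dimensions $m\le l\le n$, possibly non-compact. Let $(L,h^L)$ and $(F,h^F)$ be Hermitian holomorphic bundles over $X$, with $L$ a positive line bundle. The form $\omega=\frac{\sqrt{-1}}{2\pi}R^L$ induces K\"ahler metrics $g^{TM}$ on $M=X,W,Y$. A section belongs to $\Cb$ if all its covariant derivatives are bounded.

As in \cite{F2}, \emph{all the data are assumed to be of bounded geometry}. That is, the three injectivity radii are positive, and the curvatures of $TX$, $L$, $F$ are in $\Cb$. Moreover, each of the three inclusions has second fundamental form in $\Cb$ and a geodesic tubular neighborhood of uniform radius $r_\perp>0$. We fix volume forms
\[
dv_M=\varrho_M\,dv_{g^{TM}},\qquad \varrho_M>0,\quad \varrho_M^{\pm1}\in\Cb(M),\qquad M=X,W,Y,
\]
and call them \emph{Riemannian} if $\varrho_X$, $\varrho_W$, $\varrho_Y$ are all equal to $1$.

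Denote by $B_p^M$ the orthogonal projection from $L^2(M,L^p\otimes F)$ onto the holomorphic sections. For $M'\subset M$ and large $p$, every holomorphic $L^2$-section on $M'$ has a holomorphic $L^2$-extension to $M$; this result of \cite{F1} is reproved in Proposition \ref{prop_A}. The operator $\ext_p^{M|M'}$ sends $s$ to the extension of $B_p^{M'}s$ of least norm. The \emph{transitivity defect} is
\[
D_p:=\ext_p^{X|Y}-\ext_p^{X|W}\circ\ext_p^{W|Y}.
\]
It is governed by the Hermitian endomorphism
\begin{equation}\label{eq_beta}
\beta:=\frac{\mathbf r^X-\mathbf r^W}{8\pi}\,\mathrm{Id}_F-\frac{\Lambda_\omega[R^F]-\Lambda_{\omega|_W}[R^F]}{2\pi\sqrt{-1}}\in\Cb(W,\End F),
\end{equation}
where $\mathbf r^M$ is the scalar curvature. At $y\in Y$ we use complex linear coordinates $z_1,\dots,z_n$ of $Z\in T_yX$ with $|Z|^2=\sum|z_i|^2$, such that the first $m$ axes span $T_yY$ and the first $l$ axes span $T_yW$. We abbreviate $\nabla_i=\nabla_{\partial/\partial z_i}$ and $\nabla_{\bar i}=\nabla_{\partial/\partial\bar z_i}$.

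\begin{thm}[{\cite[Theorem 1.1]{F2}}]\label{thm_norm}
For large $p$, we have $\|D_p\|\le Cp^{-\frac{n-m+1}{2}}$. If the volume forms are Riemannian, then
\[
\lim_{p\to\infty}p^{\frac{n-m+3}{2}}\|D_p\|=\frac1{\sqrt\pi}\,\sup_Y\Big\|\sum_{i=m+1}^{l}(\nabla_i\beta)^*\,\nabla_i\beta\Big\|^{1/2}.
\]
\end{thm}

The main theorem describes $D_p$ to all orders, and its statement needs more notation. Let $N$ be the orthogonal complement of $TY$ in $TX|_Y$. A \emph{polynomial on $N$} is a finite sum $g=\sum_k g^{(k)}$ with $g^{(k)}\in\Cb(Y,\Sym^kN^*\otimes\End F)$. It is \emph{holomorphic} if it involves only $z_N=(z_{m+1},\dots,z_n)$ and not $\bar z_N$. Fix a smooth function $\chi:\mathbb R_+\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Trivializing $F$ along the normal geodesics, define sections in $\Cb(X,\End F)$, supported near $Y$, by
\[
\{g\}(\exp_yZ_N):=\chi\big(|Z_N|/r_\perp\big)\,g_y(Z_N),\qquad \br{g}:=\sum_kp^{k/2}\{g^{(k)}\}.
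\]
Let $Q_p$ be the orthogonal projection onto the holomorphic $L^2$-sections on $X$ that vanish on $Y$. For $f\in\Cb(M,\End F)$, with $M=X$ in the second formula, set
\[
T^M_{f,p}:=B_p^MfB_p^M,\qquad T^{X|Y}_{f,p}:=Q_p\,T^X_{f,p}\,\ext_p^{X|Y}.
\]

\begin{defn}[{\cite[Definition 1.3]{F2}}]\label{defn_type}
A sequence $T_p=Q_pT_pB_p^Y$ is a \emph{Toeplitz operator with exponential decay of type $X|Y$} if the following holds. There are $c,p_1>0$ and holomorphic polynomials $g_r$ on $N$, $r\ge0$, without constant term and of the parity of $r$, such that for all $k,\ell\ge 0$ and $p\ge p_1$, the Schwartz kernels with respect to $dv_Y$ satisfy
\begin{equation}\label{eq_type}
\Big|T_p(x,y)-\sum_{r=0}^kp^{-r/2}\,T^{X|Y}_{\br{g_r},p}(x,y)\Big|_{\mathscr C^\ell}\le C_{k,\ell}\,p^{m+\frac{\ell-k}{2}}e^{-c\sqrt p\,\dist_X(x,y)}.
\end{equation}
The $g_r$ are unique (see Section \ref{sec_norms}) and are denoted by $[T_p]_r$.
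\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{F2}}]\label{thm_main}
The sequence $D_p$ is a Toeplitz operator with exponential decay of type $X|Y$, and $[D_p]_0=0$. If the volume forms are Riemannian, then
\[
[D_p]_1=[D_p]_2=0,\qquad [D_p]_3=\sum_{i=m+1}^l(\nabla_i\beta)\,z_i .
\]
\end{thm}

\begin{rem}\label{rem_main}
a) Thus $[D_p]_3$ is the linear form which vanishes on the directions normal to $W$ and equals $\nabla^{1,0}\beta$ on the normal directions to $Y$ inside $W$. This is how it is written in \cite{F2}.

b) For arbitrary volume forms, the proof also gives
$[D_p]_1=-\sum_{i=m+1}^l z_i\,\nabla_i\log(\varrho_X/\varrho_W)$.
\end{rem}

Let us compare the two proofs. The one in \cite{F2} starts from the kernel expansions of the extension operator and of the orthogonal Bergman projector, obtained in \cite{F1}. It characterizes Toeplitz type operators by their kernels, and establishes composition rules for them by comparing the Fermi coordinates of the three inclusions. We use none of these results.

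Instead, we work with the adjoint $D_p^*$. Up to a factor on the left, it consists of two restrictions and two Toeplitz operators, applied to holomorphic sections that vanish on $Y$; see \eqref{eq_key}. On holomorphic sections, a Toeplitz operator acts as a series of differential operators (Proposition \ref{prop_diff}), and differential operators pass through restrictions by the Leibniz rule. Integration by parts on $Y$ removes the tangential derivatives (Lemma \ref{lem_parts}). The normal derivatives that remain are, to leading order, the adjoints of the terms of \eqref{eq_type} (Lemma \ref{lem_normal}). The same two tools yield the part of the Toeplitz calculus that we need. From the literature we take only Theorem \ref{thm_berg}, which involves no submanifold, and standard Riemannian geometry.

Several ideas here are borrowed. The multiplicative defect, its first two coefficients (Proposition \ref{prop_A}) and its use in the study of $D_p$ are due to Finski \cite{F2}; in \cite{F3} he also derives the asymptotics of the extension operator from it. The integration by parts is Tuynman's lemma \cite{Tuy}, whose iterated form was used by Andersen \cite{And}. Viewing Toeplitz operators as formal differential operators is familiar from deformation quantization, see Karabegov \cite{Kar} and Chan--Leung--Li \cite{CLL}. Our Gaussian kernels are a variant of the classes of Ma--Marinescu \cite{MM08} and Charles \cite{Cha}. Proposition \ref{prop_toep} is a version of results of \cite{BMS,MM08}, which Kordyukov \cite{Kor} extended to bounded geometry using exponential weights similar to ours.

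Section \ref{sec_bg} contains the preliminaries. Section \ref{sec_gauss} turns kernels into differential operators, and Section \ref{sec_def} applies this to $D_p$.

\medskip\noindent\textbf{Notations.}
From now on we drop the index $p$ from operators. The letters $M'\subset M$ stand for two of the manifolds $Y,W,X$, possibly equal, and $n_M=\dim M$. The symbol $\dist$ always means the distance in $X$. Constants are uniform in the base points and in $p\ge p_1$. The divergence on $M$ is taken with respect to $dv_M$. Numbered references to \cite{F2} follow its arXiv version.

\emph{Kernels, adjoints and $L^2$-norms are henceforth taken with respect to $d\mu_M:=p^{n_M}dv_M$.} This does not change $B^M$, $Q$ or $\ext^{M|M'}$. For an operator from $Y$ to $X$, it divides the kernel by $p^m$ and multiplies the operator norm by $p^{(n-m)/2}$.

\section{Bounded geometry and Bergman kernels}\label{sec_bg}

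This section gathers the background. Section \ref{sec_loc} deals with local trivializations and volumes, Section \ref{sec_berg} recalls the asymptotics of the Bergman kernel, and Section \ref{sec_schur} introduces the norm in which all remainders are measured.

\subsection{Local trivializations and exponential integrals}\label{sec_loc}

Around $x\in M$ we use normal coordinates $Z\in T_xM$, with complex components $z_i$, and we trivialize all bundles by radial parallel transport. In these coordinates, and in Fermi coordinates of small radius, the metrics and connection forms have uniformly bounded derivatives of every order \cite{Eich,Sch,GS}. Taylor coefficients at $x$ of the objects below are therefore $\Cb$ tensors in $x$, and Taylor remainders are uniform. The connection form of $L$ is \cite[Lemma 1.2.4]{MM07}
\begin{equation}\label{eq_conn}
\frac\pi2\sum_i(z_i\,d\bar z_i-\bar z_i\,dz_i)+O(|Z|^2).
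\end{equation}

\begin{lem}\label{lem_vol}
a) For every $\epsilon>0$ there is $\delta>0$ such that $x,x'\in M$ and $\dist(x,x')<\delta$ imply $\dist_M(x,x')<\epsilon$.

b) For every $c>0$ and large $p$, we have $\sup_{x\in X}\int_Me^{-c\sqrt p\dist(x,x')}d\mu_M(x')\le C$.
\end{lem}

\begin{proof}
A short geodesic of $X$ between two points of $M$ stays in a thin tube around $M$, where the projection to $M$ is uniformly Lipschitz. This gives a).

Let $V(t)$ be the volume of the part of $M$ at distance at most $t$ from $x$. For a small fixed $t_0$, the tube of radius $\tau=\min(t,t_0)$ over this part has volume at least $C^{-1}\tau^{2(n-n_M)}V(t)$. It lies in a ball of $X$ of radius $2t$, whose volume is at most $Ct^{2n}e^{Ct}$ by Bishop's inequality. Hence $V(t)\le Ct^{2n_M}e^{Ct}$. The integral in b) equals $p^{n_M}\int_0^\infty c\sqrt p\,e^{-c\sqrt pt}V(t)\,dt$, so it is bounded.
\end{proof}

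\subsection{Asymptotics of the Bergman kernel}\label{sec_berg}

Put $\mathscr P(Z',Z)=\exp\big(-\frac\pi2(|Z'|^2+|Z|^2)+\pi\sum z_i'\bar z_i\big)$.

\begin{thm}\label{thm_berg}
There are $c,\epsilon,p_1>0$ such that the following holds for $M=X,W,Y$.

a) For every $k$, we have $|B^M(x,x')|_{\mathscr C^k}\le C_k\,p^{k/2}e^{-4c\sqrt p\dist(x,x')}$.

b) There are polynomials $J_r(Z',Z)$ of the parity of $r$, with values in $\End F_x$ and with coefficients of class $\Cb$ in $x\in M$, such that for all $\nu$, $\alpha$ and $|Z|<\epsilon$,
\[
\Big|\partial_{Z'}^\alpha\Big(B^M(Z',Z)-\sum_{r<\nu}p^{-r/2}(J_r\mathscr P)(\sqrt pZ',\sqrt pZ)\Big)\Big|_{Z'=0}\le C_{\nu,\alpha}\,p^{(|\alpha|-\nu)/2}.
\]
Moreover, $J_0=\varrho_M(x)^{-1}$ and $J_1$ is scalar.

c) If $\varrho_M=1$, then
$B^M(x,x)=1+\frac1p\big(\frac{\mathbf r^M}{8\pi}-\frac{\Lambda_{\omega|_M}[R^F]}{2\pi\sqrt{-1}}\big)+O(p^{-2})$.
\end{thm}

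Part a) is the main estimate of \cite{MM15}, weakened by $\dist\le\dist_M$. Part b) is a weak form of the expansion of Dai--Liu--Ma \cite[Theorem 4.18$'$]{DLM}, \cite[Theorem 4.2.1]{MM07}; for bounded geometry see \cite[Problem 6.1]{MM07} and \cite[\S4]{KMM}. We have absorbed the Taylor series of the volume density into the $J_r$. For $\varrho_M=1$, one has $J_1=0$ by \cite[Remark 4.1.26]{MM07}. The general case follows upon replacing $h^F$ by $\varrho_Mh^F$, which changes the kernel and the trivialization by smooth scalar factors. Part c) is due to Lu \cite{Lu} and Wang \cite{Wang}; it is uniform by \cite{MM15}.

The constant $c$ is fixed from now on.

\subsection{A weighted Schur norm}\label{sec_schur}

Let $M_1,M_2\in\{X,W,Y\}$. For an operator $K$ from $M_2$ to $M_1$, let $\|K\|_c$ be the larger of
\[
\sup_x\int_{M_2}|K(x,x')|e^{c\sqrt p\dist(x,x')}d\mu_{M_2}(x'),\qquad
\sup_{x'}\int_{M_1}|K(x,x')|e^{c\sqrt p\dist(x,x')}d\mu_{M_1}(x).
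\]
This norm is complete, invariant under adjoints, and submultiplicative by the triangle inequality. By Schur's test it dominates the $L^2$-operator norm. We write $K=\cO(p^t)$ if $\|K\|_c\le Cp^t$. By Lemma \ref{lem_vol}b),
\begin{equation}\label{eq_point}
|K(x,x')|\le Cp^te^{-2c\sqrt p\dist(x,x')}\quad\Longrightarrow\quad K=\cO(p^t).
\end{equation}
For holomorphic kernels there is a converse, derivatives included.

\begin{lem}\label{lem_conv}
If $K=B^{M_1}KB^{M_2}$ and $K=\cO(p^t)$, then for every $\ell$,
\[
|K(x,x')|_{\mathscr C^\ell}\le C_\ell\,p^{t+\ell/2}e^{-c\sqrt p\dist(x,x')}.
\]
\end{lem}

\begin{proof}
The derivatives fall on the two Bergman kernels. By Theorem \ref{thm_berg}a) and \eqref{eq_point}, we have $\nabla^iB^{M_1}\circ K=\cO(p^{t+i/2})$. Integrate this kernel against the pointwise bound for the derivatives of $B^{M_2}$, and apply the triangle inequality.
\end{proof}

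\section{Gaussian kernels and differential operators}\label{sec_gauss}

Here we show that kernels resembling the Bergman kernel act on holomorphic sections as differential operators. These kernels are defined in Section \ref{sec_cls}, and their action is computed in Section \ref{sec_act}. Section \ref{sec_parts} adds integration by parts and deduces the basic Toeplitz calculus.

\subsection{Gaussian kernels}\label{sec_cls}

We assign \emph{weight} $1$ to $Z$, weight $-1$ to a derivative, and weight $-2$ to $p$. Thus a \emph{polynomial of weight $r$} is a finite sum of terms $p^{-j}q_x(Z)$, where $j\in\mathbb Z$, $q\in\Cb(M',\Sym^kT^*M\otimes\End F)$ and $2j+k=r$. Only integer powers of $p$ are allowed; this is the source of the parity condition in Definition \ref{defn_type}. Note that
\begin{equation}\label{eq_mono}
p^{-j}|Z|^ke^{-\pi p|Z|^2/4}\le C\,p^{-(2j+k)/2}e^{-4c\sqrt p|Z|}.
\end{equation}

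Given a kernel $K$ on $M'\times M$ and $x\in M'$, write $K(x,Z)\in\End F_x$ for $K(x,\exp^M_xZ)$ in the radial trivialization.

\begin{defn}\label{defn_gauss}
We say that $K\in\cG_r(M',M)$ if $|K(x,x')|\le Cp^Ce^{-4c\sqrt p\dist(x,x')}$, and there are $\epsilon>0$ and polynomials $q_i$ of weight $i\ge r$ such that for every $\nu$,
\begin{equation}\label{eq_gauss}
\Big|K(x,Z)-e^{-\pi p|Z|^2/2}\sum_{r\le i<\nu}q_i(Z)\Big|\le C_\nu\,p^{-\nu/2},\qquad |Z|<\epsilon.
\end{equation}
We call $q_r$ the \emph{symbol} of $K$. If it vanishes, then $K\in\cG_{r+1}$.
\end{defn}

Let $\res^{M'|M}$ be $B^M$ followed by restriction to $M'$. By Theorem \ref{thm_berg}, it lies in $\cG_0(M',M)$ and has symbol $\varrho_M^{-1}$. For $f\in\Cb(M,\End F)$ and $K\in\cG_r$, both $fK$ and $Kf$ lie in $\cG_r$. By \eqref{eq_mono}, the expansion of $Kf$ is that of $K$ times the Taylor series of $f$ at $x$.

\begin{lem}\label{lem_gauss}
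Let $K\in\cG_r(M',M)$.

a) We have $K=\cO(p^{-r/2})$.

b) The restriction of the kernel $K$ to $M'\times M'$ lies in $\cG_r(M',M')$, and its symbol is the restriction of $q_r$ to $TM'$.
\end{lem}

\begin{proof}
a) Subtract from $K$ the terms of weight less than $\nu$, extended by zero outside $|Z|<\epsilon$. By \eqref{eq_mono}, these terms satisfy the hypothesis of \eqref{eq_point} with $t=-r/2$. The remainder is at most $C_\nu p^{-\nu/2}$ everywhere, by \eqref{eq_gauss} and Lemma \ref{lem_vol}a). It is also at most $C_\nu p^{C}e^{-4c\sqrt p\dist}$, with an exponent $C$ independent of $\nu$. For large $\nu$, the geometric mean of these two bounds gives the hypothesis of \eqref{eq_point} again.

b) For small $Z\in T_xM'$, write $\exp_x^{M'}Z=\exp_x^M\psi(Z)$, where $\psi(Z)=Z+O(|Z|^2)$. The radial trivializations of $M'$ and of $M$ differ by a factor $1+O(|Z|)$ on $F$, and by a factor $e^{\theta(Z)}$ on $L$. Up to sign, $\theta(Z)$ is the integral of \eqref{eq_conn} along $t\mapsto\psi(tZ)$, $t\in[0,1]$. The linear part of \eqref{eq_conn} vanishes on rays, so $\theta=O(|Z|^3)$. The Gaussian in \eqref{eq_gauss} thus becomes $e^{-\pi p|Z|^2/2}e^{p\eta(Z)}$ with $\eta=O(|Z|^3)$.

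Shrink $\epsilon$ so that $|\eta|\le\pi|Z|^2/4$. Expand $e^{p\eta}$ in powers of $p\eta$; the error after $k$ terms is at most $|p\eta|^ke^{\pi p|Z|^2/4}$. Then apply Taylor's formula to $\eta$, $\psi$ and the factor on $F$. Every correction raises the weight, and \eqref{eq_mono} bounds the errors.
\end{proof}

\subsection{Action on holomorphic sections}\label{sec_act}

Let $\nabla^{k,0}$ be the $k$-fold $(1,0)$-covariant derivative on $M$. It takes values in symmetric tensors, since $M$ is K\"ahler and all curvatures have type $(1,1)$. For a section $a=\sum_{|\alpha|=k}a_\alpha(\partial/\partial z)^\alpha$ in $\Cb(M',\Sym^kT^{1,0}M\otimes\End F)$, put
\[
\partial_as:=a\cdot(\nabla^{k,0}s)|_{M'},\qquad a(\bar z):=\sum a_\alpha\bar z^\alpha,\qquad \deg a:=k.
\]
A \emph{differential operator of weight $r$} is a finite sum of terms $p^{-j}\partial_a$ with $j\in\mathbb Z$ and $2j-\deg a=r$. We also write $\Delta=\sum_i\partial^2/\partial z_i\partial\bar z_i$.

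\begin{lem}\label{lem_models}
a) If $\deg a=k$, then $(\pi p)^{-k}\partial_aB^M\in\cG_k(M',M)$, with symbol $\varrho_M^{-1}a(\bar z)$.

b) Let $q\in\Cb(M',\Sym^{u+v}T^*M\otimes\End F)$ have bidegree $(u,v)$ in $(z,\bar z)$, with $u\ge1$. Then there is $K\in\cG_{u+v}(M',M)$ with symbol $q-\frac{1}{\pi pu}\Delta q$ and with $KB^M=0$.
\end{lem}

\begin{proof}
Extend $\partial/\partial z_i$ by radial parallel transport to a vector field $w_i=\partial/\partial z_i+O(|Z|^2)$, which has type $(1,0)$. By \eqref{eq_conn}, up to terms of weight at least $0$,
\begin{equation}\label{eq_nabla}
\nabla_{w_i}=\frac{\partial}{\partial z_i}-\frac{\pi p}2\bar z_i\ \text{ on }L^p\otimes F,\qquad
\nabla_{\bar w_i}=\frac{\partial}{\partial\bar z_i}-\frac{\pi p}2z_i\ \text{ on }(L^p\otimes F)^*.
\end{equation}

a) By \eqref{eq_nabla}, at the origin $\partial_a$ equals $\sum a_\alpha\partial_z^\alpha$ plus terms $p^i\partial_Z^\gamma$ with $2i+|\gamma|<k$ and with $\Cb$ coefficients. Apply this to the variable $Z'$ in Theorem \ref{thm_berg}b). The leading term comes from
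\[
\partial_{z'}^\alpha\,\mathscr P(\sqrt pZ',\sqrt pZ)\big|_{Z'=0}=(\pi p\bar z)^\alpha e^{-\pi p|Z|^2/2},
\]
and all the other terms have higher weight. The decay follows from Theorem \ref{thm_berg}a).

b) For $x\in M'$ and a small fixed $\epsilon$, put
\[
\xi_x:=\chi(|Z|/\epsilon)\,e^{-\pi p|Z|^2/2}\sum_i\frac{\partial q_x}{\partial z_i}\,\bar w_i,\qquad K(x,\cdot):=-\frac1{\pi pu}\dv\xi_x .
\]
Here $\xi_x$ is a compactly supported $(0,1)$-vector field on $M$ with values in $\operatorname{Hom}(L^p\otimes F,(L^p\otimes F)_x)$. For holomorphic $s$ we have $(\dv\xi_x)s=\dv(\xi_xs)$, which has integral zero. Hence $KB^M=0$. By \eqref{eq_nabla} and Taylor's formula, $K\in\cG_{u+v}$, with symbol
\[
\frac1{\pi pu}\sum_i\Big(\pi pz_i-\frac{\partial}{\partial\bar z_i}\Big)\frac{\partial q}{\partial z_i}=q-\frac{\Delta q}{\pi pu}. \qedhere
\]
\end{proof}

\begin{prop}\label{prop_diff}
Let $K\in\cG_r(M',M)$. There are differential operators $\cD_i$ of weight $i\ge r$ such that for every $\nu$,
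\[
KB^M=\sum_{r\le i<\nu}\cD_iB^M+\cO(p^{-\nu/2}).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_models}b), we can replace a term $q$ of bidegree $(u,v)$, $u\ge1$, in the symbol of $K$ by $\Delta q/(\pi pu)$, without changing $KB^M$. After finitely many such steps the symbol depends only on $\bar z$. By Lemma \ref{lem_models}a), it is then the symbol of $\cD_rB^M$, where $\cD_r$ is obtained from $\varrho_M$ times this symbol by the substitution $a(\bar z)\mapsto(\pi p)^{-\deg a}\partial_a$. Therefore $KB^M=\cD_rB^M+K'B^M$ with $K'\in\cG_{r+1}$. Iterate, and apply Lemma \ref{lem_gauss}a) to the remainder.
\end{proof}

\begin{cor}\label{cor_first}
For $f\in\Cb(M,\End F)$, the operator $\res^{M'|M}T_f^M$ has an expansion as in Proposition \ref{prop_diff}, with
\[
\cD_0=f|_{M'},\qquad \cD_1=\frac1{\pi p}\sum_{i=1}^{n_M}(\nabla_{\bar i}f)\nabla_i .
\]
Moreover, $T_f^M(x,x)=\varrho_M(x)^{-1}f(x)+O(p^{-1/2})$.
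\end{cor}

\begin{proof}
Put $K=\res^{M'|M}f-f\res^{M'|M}$, so that $\res^{M'|M}T_f^M=f\res^{M'|M}+KB^M$. Since $J_0$ and $J_1$ are scalar, $K\in\cG_1$, with symbol $\varrho_M^{-1}\sum_i(z_i\nabla_if+\bar z_i\nabla_{\bar i}f)$. The procedure in the last proof discards the terms in $z_i$ and gives the stated $\cD_1$. For the last claim take $M'=M$. Then $K=\cO(p^{-1/2})$ and the kernel of $B^M$ is bounded, so the kernel of $KB^M$ is $O(p^{-1/2})$.
\end{proof}

\subsection{Integration by parts and Toeplitz operators}\label{sec_parts}

For $a$ as above, let $a_N$ be the component of $a$ which involves only directions normal to $M'$ in $M$.

\begin{lem}\label{lem_parts}
If $\deg a=k\ge1$, there is $a'$ of degree $k-1$, independent of $p$, such that
\[
B^{M'}\partial_aB^M=B^{M'}(\partial_{a_N}+\partial_{a'})B^M .
\]
\end{lem}

\begin{proof}
The tensor $a-a_N$ is the symmetrization of some
\[
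b\in\Cb(M',T^{1,0}M'\otimes\Sym^{k-1}T^{1,0}M\otimes\End F).
\]
For a holomorphic $L^2$-section $s$ on $M$, consider the $(1,0)$-vector field $\xi=b\cdot\nabla^{k-1,0}s$ on $M'$, with values in $L^p\otimes F$. By the Leibniz rule, $\dv\xi=\partial_{a-a_N}s+\partial_{\dv b}s$. Both $\xi$ and $\dv\xi$ are square integrable, by Theorem \ref{thm_berg}a) and \eqref{eq_point}.

The kernel $B^{M'}(y,\cdot)$ is the adjoint of a holomorphic section, so $\nabla^{1,0}$ annihilates it. Hence $B^{M'}(y,\cdot)\dv\xi=\dv(B^{M'}(y,\cdot)\xi)$. This vector field and its divergence are integrable and $M'$ is complete, so the integral of the divergence vanishes. Thus $B^{M'}\dv\xi=0$, and we take $a'=-\dv b$.
\end{proof}

We call $T=B^MTB^M$ a \emph{Toeplitz operator on $M$} if there are $f_j\in\Cb(M,\End F)$ such that $T=\sum_{0\le j<\nu}p^{-j}T^M_{f_j}+\cO(p^{-\nu})$ for every $\nu$. We refer to $f_0$ as its \emph{leading coefficient}. Inverses are taken on holomorphic sections and extended by zero on their orthogonal complement.

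\begin{prop}\label{prop_toep}
a) If $K\in\cG_0(M,M)$ has symbol $\varrho_M^{-1}f$, independent of $Z$, then $B^MKB^M$ is a Toeplitz operator with leading coefficient $f$.

b) A product of Toeplitz operators is a Toeplitz operator, and leading coefficients multiply. If $T$ has leading coefficient $f$ with $f^{-1}\in\Cb$, then $T$ is invertible for large $p$, and $T^{-1}$ is a Toeplitz operator with leading coefficient $f^{-1}$.
\end{prop}

\begin{proof}
a) Apply Proposition \ref{prop_diff}; here $\cD_0=f$. For $M'=M$ there are no normal directions, so iterating Lemma \ref{lem_parts} turns each term $p^{-j}B^M\partial_aB^M$ into some $p^{-j}T_h^M$. Its weight $2j-\deg a$ lies between $0$ and $2j$. Hence $j\ge0$, each $j$ occurs finitely often, and $j=0$ occurs only in $\cD_0$.

b) For products, apply a) to $T_h^MT_f^M=B^M(hB^Mf)B^M$. It follows that $TT^M_{f^{-1}}=B^M-U$ for a Toeplitz operator $U=\cO(p^{-1})$. The series $B^M+U+U^2+\cdots$ converges in $\|\cdot\|_c$ for large $p$. Its sum is a Toeplitz operator, because the tail starting at $U^\nu$ is $\cO(p^{-\nu})$. This gives a right inverse of the required form, and a left inverse is obtained likewise.
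\end{proof}

\section{The transitivity defect}\label{sec_def}

We now turn to the extension operators. Section \ref{sec_mult} expresses them through Toeplitz operators. Section \ref{sec_nf} puts series of differential operators along $Y$ into a normal form, and Section \ref{sec_norms} computes the norms of the terms of \eqref{eq_type}. The two theorems are proved in Section \ref{sec_proofs}.

\subsection{Multiplicative defect}\label{sec_mult}

Following \cite{F2}, with our normalization of measures, set $A^{M|M'}:=\res^{M'|M}(\res^{M'|M})^*$.

\begin{prop}\label{prop_A}
The operator $A^{M|M'}$ is a Toeplitz operator on $M'$ with leading coefficient $\varrho_{M'}/\varrho_M$. For large $p$, restriction maps the holomorphic $L^2$-sections on $M$ onto those on $M'$, and
\begin{equation}\label{eq_ext}
\ext^{M|M'}=(\res^{M'|M})^*(A^{M|M'})^{-1}.
\end{equation}
If $\varrho_X=\varrho_W=1$, then $A^{X|W}=B^W+p^{-1}T^W_\beta+\cO(p^{-2})$.
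\end{prop}

\begin{proof}
The operator $\res^{M'|M}=\cO(1)$ takes values in holomorphic $L^2$-sections, so $A^{M|M'}=B^{M'}A^{M|M'}B^{M'}$. By the reproducing property, the kernel of $A^{M|M'}$ is the restriction of that of $B^M$ to $M'\times M'$. Lemma \ref{lem_gauss}b) and Proposition \ref{prop_toep} give the first claim and the invertibility of $A^{M|M'}$. The right-hand side of \eqref{eq_ext} is then a right inverse of the restriction, with image orthogonal to the kernel of the restriction. So it is the minimal extension.

If $\varrho_X=\varrho_W=1$, then $A^{X|W}=B^W+p^{-1}T^W_{f}+\cO(p^{-2})$ for some $f$. Evaluate the kernels at $(x,x)$, $x\in W$, using Lemma \ref{lem_conv} and Corollary \ref{cor_first}:
\[
B^X(x,x)-B^W(x,x)=p^{-1}f(x)+O(p^{-3/2}).
\]
By Theorem \ref{thm_berg}c) and \eqref{eq_beta}, $f=\beta$.
\end{proof}

We enlarge $p_1$ so that Proposition \ref{prop_A} applies to the three inclusions, and abbreviate $\res=\res^{Y|X}$, $A=A^{X|Y}$. By \eqref{eq_ext},
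\begin{equation}\label{eq_Q}
Q=B^X-\res^*A^{-1}\res=\cO(1),\qquad \res Q=0,\qquad A\,(T_f^{X|Y})^*=\res f^*Q .
\end{equation}

\subsection{Differential operators along $Y$ and their normal form}\label{sec_nf}

For $a\in\Cb(Y,\Sym^kT^{1,0}X\otimes\End F)$, put $P_a:=B^Y\partial_aQ$. We give $p^{-j}P_a$, $j\in\mathbb Z$, the weight $2j-k$. By Lemma \ref{lem_models}a), a term of weight $r$ is $\cO(p^{-r/2})$. Since sections in the image of $Q$ vanish on $Y$,
\begin{equation}\label{eq_zero}
P_a=0\quad\text{if }\deg a=0.
\end{equation}
We write $K\in\cS_r$ if there are finite sums $K_i$ of terms of weight $i\ge r$ such that $K=\sum_{r\le i<\nu}K_i+\cO(p^{-\nu/2})$ for every $\nu$. Multiplication by $p^{-j}$ maps $\cS_r$ to $\cS_{r+2j}$. An operator with an asymptotic expansion in elements of $\cS_{r_i}$, where $r\le r_i\to\infty$, belongs to $\cS_r$: it suffices to collect the terms of each weight.

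\begin{lem}\label{lem_tower}
For $h\in\Cb(Y,\End F)$ and $f\in\Cb(W,\End F)$, the operator $T_h^Y\res^{Y|W}T_f^W\res^{W|X}Q$ lies in $\cS_1$. Its term of weight $1$ is $\frac1{\pi p}P_a$, where $a=h\sum_{i=1}^l(\nabla_{\bar i}f)\,\partial/\partial z_i$.
\end{lem}

\begin{proof}
On the image of $\res^{Y|W}$, the operator $T_h^Y$ acts as $B^Yh$. Expand $\res^{Y|W}T_f^W$ by Corollary \ref{cor_first}. The resulting differential operators on $W$ are applied to $s|_W$, with $s$ in the image of $Q$. By the Leibniz rule, $\nabla^{k,0}(s|_W)$ is the restriction of $\nabla^{k,0}s$ to $TW$, plus contractions of the $\nabla^{i,0}s$, $i<k$, with $\Cb$ tensors built from the second fundamental form. These tensors do not depend on $p$, so the extra terms have higher weight. The term of weight $0$ vanishes by \eqref{eq_zero}.
\end{proof}

Let $q$ be a homogeneous polynomial of degree $k$ on $N$. Fermi and normal coordinates agree to first order at $y\in Y$, so $\{q\}(\exp_yZ)=q_y(Z_N)+O(|Z|^{k+1})$. Consequently,
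\begin{equation}\label{eq_Rq}
\res\{q\}\in\cG_k(Y,X),\quad\text{with symbol }\varrho_X^{-1}q(Z_N).
\end{equation}
Suppose that $g$ is holomorphic and homogeneous of degree $k$, and define the normal tensor $a$ by $g(z_N)^*=\pi^ka(\bar z)$. Comparing \eqref{eq_Rq} with Lemma \ref{lem_models}a), we get
\begin{equation}\label{eq_jet}
\res\{g\}^*-p^{-k}\partial_aB^X\in\cG_{k+1}(Y,X).
\end{equation}

\begin{lem}\label{lem_normal}
Let $K\in\cS_r$. There is a holomorphic polynomial $g$ on $N$, without constant term and of the parity of $r$, such that
\[
K-p^{-r/2}\res\br{g}^*Q\in\cS_{r+1}.
\]
A term $p^{-j}P_a$ of weight $r$, with $k=\deg a\ge1$, contributes $\pi^ka_N(\bar z)^*$ to $g$.
\end{lem}

\begin{proof}
By linearity and \eqref{eq_zero}, we may take $K=p^{-j}P_a$ with $k\ge1$ and $2j-k=r$. In particular, $k$ has the parity of $r$. By Lemma \ref{lem_parts}, $K-p^{-j}P_{a_N}\in\cS_{r+1}$. Put $g=\pi^ka_N(\bar z)^*$. Apply Proposition \ref{prop_diff} to \eqref{eq_jet}, and compose with $B^Y$ on the left and with $Q$ on the right. This gives
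\[
\res\{g\}^*Q-p^{-k}P_{a_N}\in\cS_{k+1}.
\]
It remains to multiply by $p^{k-j}=p^{-r/2}p^{k/2}$.
\end{proof}

\subsection{Norms of Toeplitz type operators}\label{sec_norms}

This subsection serves only for Theorem \ref{thm_norm} and for the uniqueness of the coefficients $[\,\cdot\,]_r$.

\begin{prop}\label{prop_norm}
Let $g=\sum_{|\alpha|\ge1}g_\alpha z_N^\alpha$ be a holomorphic polynomial on $N$, and put $|g|^2:=\sum\alpha!\,\pi^{-|\alpha|}g_\alpha^*g_\alpha$. Then $T^{X|Y}_{\br g}=\cO(1)$, and
\[
\lim_{p\to\infty}\big\|T^{X|Y}_{\br g}\big\|^2=\sup_Y\frac{\varrho_X}{\varrho_Y}\big\|\,|g|^2\big\| .
\]
\end{prop}

\begin{proof}
Write $\approx$ for equality up to $\cO(p^{-1/2})$, and put $I(q):=\res\br q\res^*$. Let $q$ have bidegree $(u,v)$. If $u\ge1$, then \eqref{eq_Rq} and Lemma \ref{lem_models}b) give $I(q)\approx I(\Delta q)/(\pi u)$. Hence $I(q)\approx0$ for $u>v$, and also for $u<v$ by taking adjoints. If $q$ has degree $0$, then $\res\{q\}-q\res\in\cG_1$, so $I(q)\approx T^Y_qA$. Since $\Delta^u(z^\alpha\bar z^\gamma)=u!\,\alpha!\,\delta_{\alpha\gamma}$ for $|\alpha|=|\gamma|=u$, we obtain
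\[
I(g)\approx0,\qquad I(g^*g)\approx T^Y_{|g|^2}A .
\]

Put $G=\br g$ and $T=T^{X|Y}_G=QG\res^*A^{-1}$. By \eqref{eq_Rq}, $G\res^*=\cO(1)$, so $T=\cO(1)$. By \eqref{eq_jet}, $\res G^*B^X\approx\res G^*$. Taking adjoints and using \eqref{eq_Q}, we find
\[
T=B^XG\res^*A^{-1}-\res^*A^{-1}I(g)A^{-1}\approx G\res^*A^{-1}.
\]
The sections $G^*G$ and $\br{g^*g}$ coincide in a fixed neighborhood of $Y$, so $\res G^*G\res^*\approx I(g^*g)$. Thus
\[
T^*T\approx A^{-1}T^Y_{|g|^2}\approx T_f^Y,\qquad f:=(\varrho_X/\varrho_Y)|g|^2\ge0 .
\]
Clearly $\|T_f^Y\|\le\sup\|f\|$. Conversely, take $s=B^Y(\cdot,y)e$ for a unit vector $e\in(L^p\otimes F)_y$. By Corollary \ref{cor_first},
\[
\frac{\langle T_f^Ys,s\rangle}{\|s\|^2}=\frac{\langle T_f^Y(y,y)e,e\rangle}{\langle B^Y(y,y)e,e\rangle}=\langle f(y)e,e\rangle+O(p^{-1/2}).
\]
Hence $\|T_f^Y\|\to\sup\|f\|$.
\end{proof}

Suppose that two sequences $(g_r)$ and $(g_r')$ satisfy \eqref{eq_type} and agree below the index $r$. Then \eqref{eq_type} with $k=r+1$, Lemma \ref{lem_vol}b) and Schur's test give $\|T^{X|Y}_{\br{g_r-g_r'}}\|=O(p^{-1/2})$. By Proposition \ref{prop_norm}, $g_r=g_r'$. So the coefficients are unique.

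\subsection{Proofs of Theorems \ref{thm_norm} and \ref{thm_main}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Both terms of $D$ extend the same section, so $D=QDB^Y$. Since $Q\,\ext^{X|Y}=0$, we have $D=-Q\,\ext^{X|W}\ext^{W|Y}$. By \eqref{eq_ext},
\begin{equation}\label{eq_key}
AD^*=-\big[A\,(A^{W|Y})^{-1}\big]\;\res^{Y|W}\,\big[(A^{X|W})^{-1}\big]\;\res^{W|X}Q .
\end{equation}
By Propositions \ref{prop_toep} and \ref{prop_A}, the two brackets are Toeplitz operators on $Y$ and on $W$, with leading coefficients $\varrho_W/\varrho_X$ and $\varrho_X/\varrho_W$. Expanding them and applying Lemma \ref{lem_tower} to each term, we see that $AD^*\in\cS_1$.

Put $g_0=0$. Repeated use of Lemma \ref{lem_normal} produces holomorphic polynomials $g_r$, without constant term and of the parity of $r$, such that for every $k$,
\[
AD^*-\sum_{r=0}^kp^{-r/2}\res\br{g_r}^*Q\in\cS_{k+1}.
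\]
Multiply by $A^{-1}=\cO(1)$ and take adjoints. By \eqref{eq_Q},
\begin{equation}\label{eq_final}
D-\sum_{r=0}^kp^{-r/2}\,T^{X|Y}_{\br{g_r}}=\cO\big(p^{-(k+1)/2}\big).
\end{equation}
Lemma \ref{lem_conv} applies to the left-hand side. Multiplying the kernels by $p^m$ to return to $dv_Y$, we obtain \eqref{eq_type}, with $c$ and $p_1$ independent of $k$ and $\ell$. This proves the first assertion. The term of weight $1$ in Lemma \ref{lem_tower}, for $f=h^{-1}=\varrho_X/\varrho_W$, gives the formula of Remark \ref{rem_main}b).

Now let the volume forms be Riemannian. The first bracket in \eqref{eq_key} has leading coefficient $1$, and the second one equals $B^W-p^{-1}T_\beta^W+\cO(p^{-2})$. The term $B^W$ contributes nothing, because $\res^{Y|W}\res^{W|X}Q=\res Q=0$. By Lemma \ref{lem_tower}, the terms with a factor $p^{-j}$, $j\ge2$, lie in $\cS_5$. Therefore
\[
AD^*-\frac1{\pi p^2}P_a\in\cS_4,\qquad a=\sum_{i=1}^l(\nabla_{\bar i}\beta)\frac{\partial}{\partial z_i}.
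\]
The term $p^{-2}P_a$ has weight $3$. So $g_1=g_2=0$, and Lemma \ref{lem_normal} gives
\[
g_3=a_N(\bar z)^*=\sum_{i=m+1}^l(\nabla_{\bar i}\beta)^*z_i=\sum_{i=m+1}^l(\nabla_i\beta)\,z_i,
\]
since $\beta$ is Hermitian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_norm}]
By \eqref{eq_final} with $k=0$, we have $D=\cO(p^{-1/2})$. For Riemannian volume forms, $p^{3/2}D=T^{X|Y}_{\br{g_3}}+\cO(p^{-1/2})$, and Proposition \ref{prop_norm} applies with $|g_3|^2=\frac1\pi\sum_{i=m+1}^l(\nabla_i\beta)^*\nabla_i\beta$. Returning to the volume forms $dv_X$ and $dv_Y$ multiplies operator norms by $p^{-(n-m)/2}$, which gives both statements.
\end{proof}

\end{document}
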